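\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rN}{\mathrm N}
\newcommand{\Ws}{\overline{\mathcal W}_\sigma}
\newcommand{\Wc}{\overline W_\sigma}
\newcommand{\WG}{\overline W^{G}}
\newcommand{\Wbb}{\overline W^{*}}
\newcommand{\Fe}{\overline{\mathcal F}_\epsilon}
\newcommand{\Ke}{\overline{\mathcal K}_\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
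\DeclareMathOperator{\Proj}{Proj}

\title{Compact moduli of elliptic K3 surfaces via Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ascher and Bejleri which classifies the stable limits of elliptic K3 surfaces with lightly weighted singular fibers, and maps their moduli space to the Satake--Baily--Borel compactification. Each limit is read off from the Newton polygon of the discriminant, and each surface in the classification is smoothed by an explicit Weierstrass equation. The proof uses no twisted stable maps, wall-crossing or Kulikov models.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $W$ of complex elliptic K3 surfaces with a section is a locally symmetric variety of dimension $18$, so it has a Satake--Baily--Borel (SBB) compactification $\Wbb$. A compactification carrying a family of surfaces can be obtained by choosing a divisor on each surface and taking limits as stable pairs in the sense of Koll\'ar, Shepherd-Barron and Alexeev (KSBA). One then wants to know which pairs occur, and how the two compactifications are related.

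Let $W^\circ\subset W$ be the locus of surfaces $X$ with $24$ nodal fibers. Write $F$ for the sum of these fibers and $S$ for the section. The divisor $S+aF$ leads to a stack of stable pairs $\Ws(a)$ with coarse space $\Wc(a)$; see Definition \ref{def:moduli}. Our purpose is to give a direct proof of the main theorem of Ascher and Bejleri \cite[Theorem 1.1]{AB}. Throughout, $\epsilon$ is a rational number with $0<\epsilon\le 1/60$.

\begin{theorem}[see Proposition \ref{prop:proper}, Theorem \ref{thm:list} and Theorem \ref{thm:sbb}]\label{thm:main}
For every rational $0<a\le1$, the stack $\Ws(a)$ is a proper Deligne--Mumford stack, and $\Wc(a)$ contains $W^\circ$ as a dense open subset. The pairs $(Y,\epsilon D)$ parametrized by $\Ws(\epsilon)$ are exactly the broken elliptic K3 surfaces of Construction \ref{con:broken}, and they fall into eight types. All of them satisfy $\omega_Y\cong\cO_Y$ and $H^1(Y,\cO_Y)=0$. There is an explicit morphism $\Wc(\epsilon)\to\Wbb$ which is an isomorphism over $W$.
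\end{theorem}

The proof rests on three formulas. Consider a one-parameter family $y^2=x^3-3Ax+2B$ with discriminant $\Delta=A^3-B^2$. In suitable coordinates, the Newton polygons of $A$, $B$ and $\Delta$ single out finitely many monomial valuations $v_{r_0},\dots,v_{r_n}$. The stable model of the family is
\[
\Proj\bigoplus_{m\ge0}\bigl\{f \text{ of degree } 24m \ :\ v_{r_j}(f)\ge m\,v_{r_j}(\Delta)\text{ for all }j\bigr\}.
\]
This ring has a monomial basis, so its central fiber can be found by inspection. This replaces the sequence of flips and contractions in \cite{AB}. Next, the identity
\begin{equation}\label{eq:wr}
A\Delta'-3A'\Delta=B\,(3A'B-2AB')
\end{equation}
gives the restrictions on the marked fibers of a limit. It replaces the classification of configurations of singular fibers. Finally, the two ends of a broken surface can be deformed separately and then multiplied together, because
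\begin{equation}\label{eq:prod}
(A^-A^+)^3-(B^-B^+)^2=(A^+)^3\Delta^-+(B^-)^2\Delta^+,\qquad \Delta^\pm=(A^\pm)^3-(B^\pm)^2 .
\end{equation}
This replaces the smoothing theory of relative twisted stable maps.

We take as known the basic theory of elliptic surfaces, the existence of the KSBA moduli stack, Miranda's GIT quotient together with semistable reduction in GIT, and the theorem of Odaka and Oshima identifying that quotient with $\Wbb$. The last of these plays the same role here as in \cite{AB}: it turns a morphism to the GIT quotient into a morphism to $\Wbb$. We use no result of \cite{AB} or of its companion papers.

For completeness we also recover \cite[Theorems 1.2 and 1.3]{AB}. These concern the stack $\Fe$, where a single arbitrary fiber has weight $\epsilon$, and its substack $\Ke$, where that fiber is singular.

\begin{theorem}[see Section \ref{sec:one}]\label{thm:one}
The stack $\Fe$ is a smooth proper Deligne--Mumford stack, and its coarse space is a GIT quotient of the space of Weierstrass equations with a chosen fiber. The surfaces in $\Fe$ and $\Ke$ are irreducible semi-log canonical Weierstrass surfaces with the section contracted, and they satisfy $\omega_Y\cong\cO_Y$ and $H^1(Y,\cO_Y)=0$. Forgetting the fiber gives a morphism $\Fe\to\Wbb$ which is generically finite on $\Ke$.
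\end{theorem}

\subsection{Previous results}
The proof in \cite{AB} starts from a limit of twisted stable maps and lowers the weight from $1$ to $\epsilon$, using the flip of La Nave \cite{LN} and the wall-crossing of \cite{ABw}. It realizes the resulting surfaces by means of \cite{ABs}. Brunyate \cite{Bru} and Alexeev--Brunyate--Engel \cite{ABE} treat the variant in which the section also has small weight, using Kulikov models and integral affine geometry. Their limits remain fibered, and are the surfaces we encode as marked chains in Definition \ref{def:chain}. It is also shown in \cite{ABE} that the normalized compactification is toroidal, which we do not address. More recently, Inchiostro and Zhao \cite{IZ} described the structure of such fibered limits without La Nave's flip, using stable quasimaps and the canonical bundle formula.

The closest work to ours is that of Odaka \cite{Oda}. Starting from the list of \cite{ABE}, he reproves stable reduction for the fibered pairs by a case-by-case analysis of Weierstrass equations. The normal form in the proof of Theorem \ref{thm:reduction} is essentially his Luna slice, and the idea of finding the components from the Newton polygon of $\Delta$ is also his. What we add is the one-step construction of the stable model with the section contracted, and the use of \eqref{eq:wr} and \eqref{eq:prod} to derive the list and to realize every member of it.

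Several other tools are classical. Beginning with a GIT limit follows Shah \cite{Sha}, and the graded ring is modeled on Mumford's degenerations \cite{Mum72}. The identity \eqref{eq:wr} is the Wronskian argument behind the Mason--Stothers theorem \cite{Sto}. In Section \ref{sec:smooth} we use Viro's patchworking polynomials \cite{Vir} and Sen's weak coupling limit \cite{Sen,CDW}.

\subsection{Structure of the paper}
\textbf{Section} \ref{sec:background} fixes notation and defines the moduli spaces. \textbf{Section} \ref{sec:broken} constructs the broken surfaces and shows that they are stable. In \textbf{Section} \ref{sec:limits} we prove that every limit is one of them, and in \textbf{Section} \ref{sec:smooth} that each of them is a limit. \textbf{Section} \ref{sec:main} completes the proof of \textbf{Theorem} \ref{thm:main}, and \textbf{Section} \ref{sec:one} proves \textbf{Theorem} \ref{thm:one}.

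\section{Elliptic K3 surfaces and their compactified moduli}\label{sec:background}

\subsection{Weierstrass models}
We refer to \cite{Mir89} for the facts on elliptic surfaces recalled here. \textbf{Weierstrass data} of degree $d\ge0$ are binary forms $A(s,t)$ and $B(s,t)$ of degrees $4d$ and $6d$, not both zero. They define a fibration $X\to\bP^1$ in irreducible cubics
\begin{equation}\label{eq:w}
y^2=x^3-3Ax+2B,
\end{equation}
with discriminant $\Delta=A^3-B^2$. The section $S$ at infinity lies in the smooth locus of the fibration, and $S^2=-d$. For $q\in\bP^1$ put
\[
\mu_q=\min(3\ord_qA,\ 2\ord_qB).
\]
The data are \textbf{minimal} if $\mu_q<12$ for all $q$. If they are minimal and $\Delta\neq0$, then $X$ has Du Val singularities, and its minimal resolution is a relatively minimal elliptic surface. This surface is rational for $d=1$ and K3 for $d=2$.

If $\Delta=0$, then $(A,B)=(p^2,p^3)$ for a unique form $p$, and $X$ is the non-normal surface $y^2=(x-p)^2(x+2p)$. Its fiber over $q$ has \textbf{type} $\rN_k$ if $\ord_qp=k$. In this case minimality means that $p$ is squarefree. We abbreviate semi-log canonical to slc.

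\begin{lemma}\label{lem:lct}
Let $f$ be the fiber of $X$ over a point $q$ with $\mu_q<12$. Then $(X,cf)$ is slc near $f$, where $c=1$ if $f$ is smooth or nodal, $c=1/6$ if $f$ has type $\mathrm{II}^*$, $\mathrm{III}^*$ or $\mathrm{IV}^*$, and $c=1/2$ otherwise. In the second case $\ord_q\Delta\le10$.
\end{lemma}

\begin{proof}
Let $z$ be a local coordinate at $q$. At a node of $f$ the surface is analytically $uu'=z^k$ or $uu'=0$, and the claim is clear. Now suppose that $f$ is cuspidal. If $\Delta\ne0$, we pass to the minimal resolution, which is crepant. The Kodaira fibers $\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm I_k^*$ have log canonical thresholds $\frac56,\frac34,\frac23,\frac12$. The fibers $\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$ have thresholds $\frac13,\frac14,\frac16$ and discriminant orders $8,9,10$.

If $\Delta=0$, the surface is locally $y^2=x^2(x+z)$. Its normalization is smooth, with coordinates $x$ and $u=y/x$. The conductor is $x=0$ and the fiber is $x=u^2$, so the threshold is $\frac12$.
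\end{proof}

\subsection{Pseudoelliptic surfaces}
Let $V$ be the vector space of pairs of forms of degrees $8$ and $12$, and let $V^\circ\subset V$ be the open set where $\Delta$ has $24$ distinct roots. For nonzero $(A,B)\in V$, equation \eqref{eq:w} defines a hypersurface $Y_{A,B}\subset\bP(1,1,4,6)$ of degree $12$. In particular $\omega_{Y_{A,B}}$ is trivial and $H^1(\cO_{Y_{A,B}})=0$. This surface is obtained from $X$ by contracting $S$ to the $A_1$ point $o=\{s=t=0\}$. A \textbf{pseudofiber} is a curve $L=\{\ell=0\}$, where $\ell$ is a nonzero linear form in $s,t$. The group $\Gamma=\GL_2/\{\pm1\}$ acts on $V$ by substitution.

\begin{lemma}\label{lem:iso}
Isomorphisms $(Y_{A,B},L)\to(Y_{\tilde A,\tilde B},\tilde L)$ correspond bijectively to elements of $\Gamma$ carrying $(A,B,[\ell])$ to $(\tilde A,\tilde B,[\tilde\ell])$. The same holds for families over any base.
\end{lemma}

\begin{proof}
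An isomorphism preserves $o$, the only point where $L$ is not Cartier. The homogeneous coordinate ring is a free module over the polynomial ring in $s,t$, so it equals $\bigoplus_m H^0(Y_{A,B}\setminus o,\cO(mL))$. Isomorphisms of pairs are therefore the graded ring isomorphisms respecting $[\ell]$, taken modulo the grading action of $\mathbb G_m$. Since \eqref{eq:w} has no terms in $xy$, $y$ or $x^2$, a graded isomorphism is linear in $s,t$ and sends $(x,y)$ to $(\lambda^2x,\lambda^3y)$. Modulo the grading action, such substitutions form the group $(\GL_2\times\mathbb G_m)/\{(c,c^2)\}=\Gamma$. This argument applies unchanged locally over any base.
\end{proof}

\subsection{GIT and the Satake--Baily--Borel compactification}
Let $\WG$ be the GIT quotient by $\SL_2$ of the weighted projective space of pairs $(A,B)\in V$.

\begin{theorem}[{\cite[Proposition 5.1]{Mir81}, \cite[Proposition 7.4 and Theorem 7.9]{OO}}]\label{thm:git}
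A point $(A,B)$ is stable if and only if it is minimal, and semistable if and only if $\mu_q\le12$ for all $q$. The period map extends to an isomorphism $\WG\cong\Wbb$, under which $W$ corresponds to the minimal data with $\Delta\ne0$. The boundary is the union of the two curves
\[
\WG_{slc}=\{[p^2,p^3]\}\qquad\text{and}\qquad\WG_L=\{[\alpha s^4t^4,\beta s^6t^6]\}.
\]
They meet at the zero-dimensional cusp $\kappa=[s^4t^4,s^6t^6]$.
\end{theorem}

\subsection{Moduli of stable pairs}
A \textbf{stable pair} is a connected projective slc pair with ample log canonical divisor. Stable surface pairs with marked boundary divisors, fixed rational coefficients and fixed volume form a proper Deligne--Mumford stack with projective coarse space \cite[Chapter 8]{Kol}. Over a discrete valuation ring, a flat projective family of pairs is stable if its log canonical divisor is $\bQ$-Cartier and its fibers are stable pairs \cite[Chapter 2]{Kol}.

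For $(A,B)\in V^\circ$ and rational $0<a\le1$, the pair $(X,S+aF)$ is log canonical, and $(S+aF)\cdot S=24a-2$. So it is stable if $a>1/12$. Otherwise its log canonical model is $(Y_{A,B},a\{\Delta=0\})$. For $a=0$ there is no stable model.

\begin{definition}\label{def:moduli}
Take the closure, in the stack of stable pairs, of the locus of these models with the $24$ fibers ordered. We define $\Ws(a)$ to be the quotient of its normalization by $S_{24}$.
\end{definition}

Normalizing agrees with \cite{AB}, where these stacks are defined over normal bases and the morphism to $\Wbb$ is constructed using their normality.

\begin{prop}\label{prop:proper}
The stack $\Ws(a)$ is a proper Deligne--Mumford stack. Its coarse space is a normal projective variety containing $W^\circ$ as a dense open subset.
\end{prop}

\begin{proof}
Only the last assertion is not immediate from the definition. The models above form a stable family over $V^\circ$, which induces a morphism $W^\circ\to\Wc(a)$ with dense image. It is injective, because the model determines $X$, $S$ and the fibration. By Zariski's main theorem it is an open immersion.
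\end{proof}

\section{Broken elliptic K3 surfaces}\label{sec:broken}

In this section we construct the pairs that will turn out to be the points of $\Ws(\epsilon)$. We check that they are stable (Proposition \ref{prop:stable}) and compute their section rings (Lemma \ref{lem:basis}).

Put $z=t/s$, and let $P[i,i']$ be the space of complex Laurent polynomials in $z$ with exponents in $[i,i']$. We identify $f\in P[i,i']$ with the binary form $s^{i'}t^{-i}f(t/s)$ of degree $i'-i$. As a form, $f$ may have roots at $0$ and $\infty$. We write $V=P[-4,4]\oplus P[-6,6]$, which amounts to dividing $x$ and $y$ by $(st)^2$ and $(st)^3$. From now on \eqref{eq:w} is read with Laurent polynomial coefficients.

\subsection{Marked chains}

\begin{definition}\label{def:chain}
A \textbf{marked chain} consists of integers $-12=k_0<k_1<\dots<k_{n+1}=12$, where $n\ge0$, together with minimal Weierstrass data $(A_j,B_j)$ and a nonzero $\delta_j\in P[k_j,k_{j+1}]$ for each $0\le j\le n$. We require the following.
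\begin{enumerate}
\item[(i)] If $n=0$, then $(A_0,B_0)\in V$. If $n\ge1$, then
\[
(A_0,B_0)\in P[-4,0]\oplus P[-6,0]\qquad\text{and}\qquad(A_n,B_n)\in P[0,4]\oplus P[0,6]
\]
have degree $1$, the other data have degree $0$, and all have the same constant term $(\alpha,\beta)\ne(0,0)$.
\item[(ii)] For $1\le j\le n$, the coefficients of $z^{k_j}$ in $\delta_{j-1}$ and $\delta_j$ are equal and nonzero.
\item[(iii)] If the Laurent polynomial $\Delta_j=A_j^3-B_j^2$ is nonzero, then $\delta_j$ is a scalar multiple of it. Otherwise $(A_j,B_j)=(p_j^2,p_j^3)$, and the form $p_j^2$ divides the form $\delta_j$.
\end{enumerate}
\end{definition}

Let $X_j$ be the fibration defined by $(A_j,B_j)$, with section $S_j$. Let $F_j$ be the sum of the $k_{j+1}-k_j$ fibers over the roots of the form $\delta_j$. We call these fibers the \textbf{markings}. For $1\le j\le n$, the fiber $z=\infty$ of $X_{j-1}$ and the fiber $z=0$ of $X_j$ are the same smooth or nodal cubic
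\[
G_j:\quad y^2=x^3-3\alpha x+2\beta,
\]
whose origin we denote by $o_j$. Condition (ii) ensures that $G_j$ is not marked. Condition (iii) says that a normal component is marked by its remaining singular fibers, and that each $\rN_1$ fiber is marked at least twice.

\begin{construction}\label{con:broken}
There are $12+k_j$ markings to the left of $G_j$ and $12-k_j$ to its right. If $k_j\neq0$, blow up $o_j$ on the side with more markings, that is, on $X_j$ if $k_j<0$ and on $X_{j-1}$ if $k_j>0$. Call the exceptional curve $E_j$.

Let $\tilde X_j$ be the resulting blowup of $X_j$. The strict transform $\tilde S_j$ of the section has square $-2$ if $k_j<0<k_{j+1}$, and square $-1$ otherwise. Contract it to obtain a surface $Y_j$. Let $D_j\subset Y_j$ be the image of
\[
F_j+\sum_{E_i\subset\tilde X_j}(12-|k_i|)E_i .
\]
Glue $Y_{j-1}$ to $Y_j$ along the strict transforms of $G_j$, for all $j$. The resulting pair $(Y,D)=(\bigcup Y_j,\bigcup D_j)$ is the \textbf{broken elliptic K3 surface} of the chain.
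\end{construction}

For $n=0$ this is just $(Y_{A_0,B_0},\{\delta_0=0\})$.

\begin{prop}\label{prop:stable}
The surface $Y$ is Gorenstein with $\omega_Y\cong\cO_Y$, the divisor $D$ is Cartier and ample, and $(Y,\epsilon D)$ is a stable pair.
\end{prop}

\begin{proof}
Away from the curves $E_j$ and the contracted sections, $Y$ is given by \eqref{eq:w} over a nodal curve. At the remaining points it is smooth, normal crossing, or has an $A_1$ singularity. So $Y$ is Gorenstein, and normal crossing in codimension one.

Consider the form $\Omega=\frac{dz}{z}\wedge\frac{dx}{y}$. The first factor generates the dualizing sheaf of the base curve, except for simple poles at the two outer points $z=0$ and $z=\infty$. The Weierstrass coordinates over these points are $(z^{\pm2}x,z^{\pm3}y)$, so the second factor has a simple zero there. Hence $\Omega$ generates the dualizing sheaf of $\bigcup X_j$. It has neither a zero nor a pole along $E_j$, since we blew up a smooth point of a simple polar curve. Thus $\Omega$ generates $\omega_Y$ outside a finite set, and therefore everywhere.

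Put $b_j=\max\{12-|k|:k_j\le k\le k_{j+1}\}$ and
\[
H_j=F_j+b_j\tilde S_j+\sum_{E_i\subset\tilde X_j}(12-|k_i|)E_i .
\]
Since $F_j\cdot\tilde S_j=k_{j+1}-k_j$, we find $H_j\cdot\tilde S_j=0$. So $D_j$ is Cartier, with pullback $H_j$. Every other curve has positive intersection with $H_j$. Indeed, we have $H_j\cdot E_i=b_j-(12-|k_i|)>0$, an irreducible fiber has degree $b_j>0$, and a horizontal curve meets $F_j$. Finally, $H_j$ cuts out $(12-|k_i|)o_i$ on each adjacent curve $G_i$. Hence $D_j$ is ample by the Nakai--Moishezon criterion. The divisor cut out on $G_i$ is the same from both sides, so $D$ is an ample Cartier divisor.

Let $G$ be the sum of the curves $G_i$ lying on $\tilde X_j$. The form $\Omega$ trivializes $K_{\tilde X_j}+G$, so it remains to show that $(\tilde X_j,G+\epsilon H_j)$ is slc. Near $\tilde S_j$ and the $E_i$ this is a normal crossing pair with coefficients at most $1$. Elsewhere Lemma \ref{lem:lct} applies, because $24\epsilon\le\frac12$ and $10\epsilon\le\frac16$.
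\end{proof}

\subsection{A monomial basis}
For $e\in\{0,2,3,4,\dots\}$, let $\phi_e$ be $x^{e/2}$ if $e$ is even and $x^{(e-3)/2}y$ if $e$ is odd. These monomials form a basis for the functions on any affine Weierstrass cubic, and $\phi_e$ has a pole of order $e$ at the origin. Put
\[
I_m=\{(i,e):\ i\in\mathbb Z,\ |i|+e\le12m\}.
\]
We view sections of $\cO_Y(mD)$ as tuples of rational functions on the $Y_j$.

\begin{lemma}\label{lem:basis}
For $m\ge1$ and $(i,e)\in I_m$, let $\theta_{i,e}$ be the tuple whose $j$th entry is $z^i\phi_e/\delta_j^m$ if $mk_j\le i\le mk_{j+1}$, and is $0$ otherwise. These tuples form a basis of $H^0(Y,mD)$.
\end{lemma}

\begin{proof}
Over $z\ne0,\infty$ and away from the section, the sections of $mD_j$ are the functions $f/\delta_j^m$ with $f$ a linear combination of the $z^i\phi_e$. As $Y_j$ is Cohen--Macaulay, it remains to impose the conditions along the curves over $z=0$ and $z=\infty$. There are two kinds of curves over $z=0$.

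If $j\ge1$, there is the curve $G_j$. Along it $z^i\phi_e$ has order $i$ and $\delta_j$ has order $k_j$, so the condition is $i\ge mk_j$.

If $k_j<0$, there is the curve $E_j$ or, for $j=0$, the fiber $z=0$. Along this curve $z^i\phi_e$ has order $i-e$, and the order of $\delta_j$ is $12$ less than the multiplicity of the curve in $D_j$. So the condition is $i-e\ge-12m$.

These conditions apply to each monomial of $f$ separately, because monomials of equal order have linearly independent leading terms. On a cubic this is the independence of the $\phi_e$. On $E_j$ it holds because $z$ and $\xi=x/y$ are local coordinates at $o_j$, and $\xi^e\phi_e$ is a unit there.

Together with the symmetric conditions at $z=\infty$, this shows that $H^0(Y_j,mD_j)$ has as a basis the $z^i\phi_e/\delta_j^m$ with $(i,e)\in I_m$ and $mk_j\le i\le mk_{j+1}$. Such a function on $Y_{j-1}$ or $Y_j$ vanishes on $G_j$ unless $i=mk_j$. In that case the restrictions from the two sides agree by (ii). The lemma follows by gluing.
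\end{proof}

\section{Stable limits via Newton polygons}\label{sec:limits}

We now show that every stable limit is a broken elliptic K3 surface. Theorem \ref{thm:reduction} attaches a marked chain to a one-parameter family, and Theorem \ref{thm:limit} identifies the stable limit with the surface of that chain.

Let $K=\bigcup_N\bC((\pi^{1/N}))$ be the field of Puiseux series, with valuation $v$. For $f=\sum f_iz^i\in K[z^{\pm1}]$ and $r\in\bQ$, put
\[
v_r(f)=\min_i\,\bigl(v(f_i)-ri\bigr).
\]
If $v_r(f)\ge0$, then $f(\pi^{-r}z)$ has integral coefficients, and we write $f|_r\in\bC[z^{\pm1}]$ for its reduction. Any use of this notation asserts that $v_r(f)\ge0$. The \textbf{initial form} of $f\ne0$ is $\ini_rf=(\pi^{-v_r(f)}f)|_r$. It is a monomial unless $r$ is a slope of the Newton polygon of $f$. As $r$ increases through a slope, this monomial jumps from the lowest term of $\ini_r f$ to the highest.

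\begin{definition}
A pair $(A,B)\in V(K)$ with $\Delta\ne0$ \textbf{degenerates to} a marked chain if there are rational numbers $r_0<\dots<r_n$ such that, for every $j$, we have $(A,B)|_{r_j}=(A_j,B_j)$ and $\ini_{r_j}\Delta$ is a scalar multiple of $\delta_j$.
\end{definition}

\subsection{The Wronskian}
The next lemma contains everything we need to know about collisions of singular fibers.

\begin{lemma}\label{lem:wr}\leavevmode
\begin{enumerate}
\item Let $(A,B)\in P[0,4]\oplus P[0,6]$ have nonzero constant term, and suppose that $\Delta\ne0$ vanishes to order $k\ge1$ at $z=0$. Then $k\le9$, and the map $P[0,4]\oplus P[0,6]\to\bC[z]/(z^k)$ given by the discriminant is smooth at $(A,B)$.
\item Let $(A,B)\in V(K)$ satisfy $\Delta\ne0$ and $(A,B)|_r=(p^2,p^3)$, where $p$ is a nonzero quartic form. Then every simple root of $p$ is a multiple root of the form $\ini_r\Delta\in P[-12,12]$.
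\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=3A'B-2AB'$, so that $A\Delta'-3A'\Delta=Bw$.

(1) Both $A(0)$ and $B(0)$ are nonzero, so $\ord_0w=k-1$. The terms of degree $9$ in $w$ cancel, so $w\in P[0,8]$. Let $g$ be the greatest common divisor of the forms $A$ and $B$, and let $\gamma$ be its degree. Then $g$ divides the form $w$ and $g(0)\ne0$. Hence $k-1+\gamma\le8$.

Since $A^3\equiv B^2$ modulo $z^k$, the differential of our map is
\[
(\dot A,\dot B)\longmapsto 3A^2\dot A-2B\dot B\equiv\frac BA\,(3B\dot A-2A\dot B)\pmod{z^k}.
\]
The linear map $(\dot A,\dot B)\mapsto3B\dot A-2A\dot B$ has a source of dimension $12$ and a kernel of dimension $\gamma+1$. So its image is all of $g\cdot P[0,10-\gamma]$. This space surjects onto $\bC[z]/(z^k)$, because $g(0)\neq0$ and $10-\gamma\ge k$.

(2) We may assume $r=0$. Write all forms as polynomials in an affine coordinate centered at the root, and let $\delta=\ini_0\Delta$. Divide \eqref{eq:wr} by $\pi^{v_0(\Delta)}$. As $v_0(B)=0$, Gauss's lemma shows that $\pi^{-v_0(\Delta)}w$ is integral. Reducing, we find that $p^2$ divides $p\delta'-6p'\delta$. If $\delta$ has order $\nu\neq6$ at the root, this expression has order exactly $\nu$. Therefore $\nu\ge2$.
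\end{proof}

\subsection{The chain of a family}

\begin{theorem}\label{thm:reduction}
Every $(A,B)\in V^\circ(K)$ has a $\GL_2(K)$-translate which degenerates to a marked chain.
\end{theorem}

\begin{proof}
By semistable reduction in GIT \cite[Lemma 5.3]{Mum77}, some translate of $(A,B)$ is integral with semistable reduction. If this reduction is minimal, take $n=0$, $r_0=0$ and $\delta_0=\ini_0\Delta$. Condition (iii) then holds by Lemma \ref{lem:wr}(2). So assume that the reduction has a point with $\mu_q=12$.

\emph{Normal form.} Move this point to $z=\infty$. The reduction then has no positive exponents, and has a constant term $(\alpha,\beta)\neq(0,0)$. After substituting $\pi^{-r}z$ for $z$, with $r>0$ small, we have $(A,B)|_0=(\alpha,\beta)$.

To first order in $u$ and $u'$, the substitution $(s,t)\mapsto(s+ut,\,t+u's)$ multiplies $s^4t^4$ by $1+4uz+4u'z^{-1}$, and similarly for $s^6t^6$. By Hensel's lemma, we can therefore arrange the following without changing the reduction:
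\begin{equation}\label{eq:slice}
\text{the coefficients of $z$ and $z^{-1}$ vanish in $A$ if $\alpha\ne0$, and in $B$ if $\alpha=0$.}
\end{equation}

\emph{The components.} Let $J$ be the set of $r$ with $v_r(A)\ge0$ and $v_r(B)\ge0$. It is a closed interval with $0$ in its interior. It is bounded, since $(A,B)$ is minimal over $K$ and so involves both positive and negative exponents. Let $r_0<\dots<r_n$ be the two endpoints of $J$ together with the slopes of the Newton polygon of $\Delta$ in its interior. Put
\[
(A_j,B_j)=(A,B)|_{r_j},\qquad\delta_j=\ini_{r_j}\Delta ,
\]
and for $1\le j\le n$ let $k_j$ be the exponent of the monomial $\ini_r\Delta$ for $r_{j-1}<r<r_j$. Then $k_1<\dots<k_n$, we have $\delta_j\in P[k_j,k_{j+1}]$, and (ii) holds.

For $r\in J$, the pair $(A,B)|_r$ has constant term $(\alpha,\beta)$. It has a term of positive exponent exactly when $r=r_n$, and one of negative exponent exactly when $r=r_0$. If the degree one data $(A_n,B_n)$ were not minimal, they would equal $(\alpha(1+cz)^4,\beta(1+cz)^6)$ for some $c\in\bC$. By \eqref{eq:slice} we would have $c=0$, but $(A_n,B_n)$ is not constant. The same argument applies to $(A_0,B_0)$, so (i) holds.

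If $\Delta_j\ne0$, then $\delta_j=\Delta_j$. The other case of (iii) is Lemma \ref{lem:wr}(2). Finally, we have $k_n\le9$ by Lemma \ref{lem:wr}(1) if $\Delta_n\ne0$, and $k_n\le8$ by (iii) if $\Delta_n=0$. Symmetrically $k_1\ge-9$. In particular $k_0<k_1$ and $k_n<k_{n+1}$.
\end{proof}

\subsection{The stable model}

\begin{theorem}\label{thm:limit}
Suppose that $(A,B)\in V^\circ(K)$ degenerates to a marked chain with broken elliptic K3 surface $(Y,D)$. Then the stable limit of $(Y_{A,B},\epsilon\{\Delta=0\})$ is $(Y,\epsilon D)$.
\end{theorem}

\begin{proof}
After replacing $\pi$ by a root, we may assume that $A$, $B$ and the roots of $\Delta$ are defined over $\bC((\pi))$, and that the $r_j$ are integers. We may also take $\delta_j=\ini_{r_j}\Delta$.

After division by $(st)^{12m}$, the degree $24m$ part of the coordinate ring of $Y_{A,B}$ has as a basis the $z^i\phi_e$ with $(i,e)\in I_m$. We extend $v_r$ and $|_r$ to this space by treating the $\phi_e$ as a basis of valuation zero. Let $\cR_m$ be its $\bC[[\pi]]$-submodule
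\[
\cR_m=\{f:\ v_{r_j}(f)\ge m\,v_{r_j}(\Delta)\text{ for }0\le j\le n\},
\]
and for $f\in\cR_m$ put
\[
\rho(f)=\Bigl(\bigl(\pi^{-mv_{r_j}(\Delta)}f\bigr)\big|_{r_j}\big/\delta_j^m\Bigr)_{0\le j\le n}.
\]
Equation \eqref{eq:w} is integral for $v_{r_j}$ and reduces to the equation of $X_j$. Hence $\cR=\bigoplus\cR_m$ is a graded algebra, and $\rho$ is multiplicative.

The module $\cR_m$ is free, with basis $\pi^{c}z^i\phi_e$ for $(i,e)\in I_m$, where $c$ is the largest of the numbers $c_j=m\,v_{r_j}(\Delta)+r_ji$. The exponent $k_j$ occurs in both $\ini_{r_{j-1}}\Delta$ and $\ini_{r_j}\Delta$, so
\[
c_j-c_{j-1}=(i-mk_j)(r_j-r_{j-1}).
\]
Thus $c_j=c$ exactly when $mk_j\le i\le mk_{j+1}$. In other words, $\rho(\pi^cz^i\phi_e)=\theta_{i,e}$. By Lemma \ref{lem:basis}, the map $\rho$ induces an isomorphism
\[
\cR/\pi\cR\ \cong\ \bigoplus_{m\ge0}H^0(Y,mD).
\]

Since $D$ is ample, this ring is finitely generated. By Nakayama's lemma in each degree, so is $\cR$. Therefore $\mathcal Y=\Proj\cR$ is flat and projective over $\bC[[\pi]]$, with generic fiber $Y_{A,B}$ and central fiber $Y$. It is Gorenstein because its fibers are. The element $\Delta\in\cR_1$ reduces to the section defining $D$, which is not a zero divisor. So it cuts out a flat subscheme $\mathcal D$ with Cartier fibers, that is, a relative Cartier divisor. By Proposition \ref{prop:stable}, $(\mathcal Y,\epsilon\mathcal D)$ is a stable family.
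\end{proof}

\section{Smoothing broken elliptic K3 surfaces}\label{sec:smooth}

In this section we prove the converse (Theorem \ref{thm:smooth}). A normal end of a chain will be deformed using Lemma \ref{lem:wr}(1). For a non-normal end we use the following version of Sen's limit.

\begin{lemma}\label{lem:sen}
Let $p$ be a squarefree form of degree $2d>0$ over $K$. There is a constant $c$ with the following property. For every $N\ge0$ and every form $h$ of degree $8d$ with $v_0(h)\ge N$, there are forms $A$ and $B$ of degrees $4d$ and $6d$ with
\[
v_0(A-p^2)\ge\tfrac N2-c,\qquad v_0(B-p^3)\ge\tfrac N2-c,\qquad v_0(\Delta-p^2h)\ge\tfrac{3N}2-c .
\]
\end{lemma}

\begin{proof}
By Lagrange interpolation, choose a form $g_1$ of degree $4d$ with $3g_1^2=h$ at the roots of $p$. Put $g_2=(3g_1^2-h)/(2p)$. Up to additive constants depending only on $p$, we have $v_0(g_1)\ge N/2$ and $v_0(g_2)\ge N$. For $A=p^2+2g_1$ and $B=p^3+3pg_1+g_2$ we get
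\[
\Delta=p^2h+8g_1^3-6pg_1g_2-g_2^2.\qedhere
\]
\end{proof}

We also need polynomials with prescribed initial forms. Suppose we are given rational numbers $r_0<\dots<r_n$ and nonzero $h_j\in P[k_j,k_{j+1}]$ satisfying (ii). Let $\psi$ be a continuous function with slope $r_j$ on $[k_j,k_{j+1}]$ and $\psi(0)\in\bQ$. For $k_j\le i\le k_{j+1}$, let $u_i$ be the coefficient of $z^i$ in $h_j$. The \textbf{patchwork} of the $h_j$ is
\[
h=\sum_i u_i\pi^{\psi(i)}z^i .
\]
Since $\psi$ is convex, $\ini_{r_j}h=h_j$ for all $j$.

\begin{theorem}\label{thm:smooth}
For every broken elliptic K3 surface $(Y,D)$, the pair $(Y,\epsilon D)$ occurs in $\Ws(\epsilon)$.
\end{theorem}

\begin{proof}
Degenerating to a given chain is an open condition for the $\pi$-adic topology on $V(K)$, in which $V^\circ(K)$ is dense. By Theorem \ref{thm:limit}, it is therefore enough to find any $(A,B)\in V(K)$ degenerating to a chain with surface $(Y,D)$.

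If $n=0$ and $X_0$ is normal, take the constant family. If $n\ge1$ and $\alpha^3\ne\beta^2$, then (ii) and (iii) force $n=1$, and we take
\[
A=A_0(z)+A_1(\pi z)-\alpha,\qquad B=B_0(z)+B_1(\pi z)-\beta,\qquad (r_0,r_1)=(0,1).
\]
In the remaining cases with $n\ge1$, we rescale $x$ and $y$ so that $\alpha=\beta=1$. Each $p_j$ then has constant term $1$.

\emph{Case 1: no $X_j$ is normal.} Let $r_j=j$. Put $p=p_0$ if $n=0$, and $p=p_0(z)\,p_n(\pi^nz)$ otherwise. This is a squarefree quartic form with $p|_{r_j}=p_j$. By (iii), the patchwork $h$ of the $\delta_j/p_j^2$ has exponents in $[-8,8]$, and $\ini_{r_j}(p^2h)=\delta_j$. Lemma \ref{lem:sen}, applied to $\pi^Nh$ with $N\gg0$, gives the required family.

\emph{Case 2: $n\ge1$ and one end is normal.} By the symmetry $z\mapsto1/z$ we may assume that $X_0$ is normal, so that $k_1<0$. Scale the $\delta_j$ so that $\delta_0=\Delta_0$. If $X_n$ is not normal, put $p=p_n$. If $X_n$ is normal, put $p=1$. In the latter case $k_n>0$, so $n\ge2$ and $X_1$ is a product. Replacing $\delta_1(z)$ by $\lambda^{-k_1}\delta_1(\lambda z)$, and $\delta_j$ by $\lambda^{k_2-k_1}\delta_j$ for $j\ge2$, then leaves $(Y,D)$ unchanged. So when $X_n$ is normal we may also assume that $\delta_n=\Delta_n$.

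For $r_0<\dots<r_n=0$, let $h$ be the patchwork of $\delta_0,\dots,\delta_{n-1},\delta_n/p^2$ with $v_{r_0}(h)=0$. Then $\ini_{r_j}(p^2h)=\delta_j$ for all $j$, and
\[
N:=v_0(h)=-\sum_{j=1}^nk_j(r_j-r_{j-1}).
\]
If $X_n$ is normal, choose the $r_j$ so that $N=0$; this is possible since $k_1<0<k_n$. Otherwise fix $r_1,\dots,r_n$ and take $r_0\ll0$. Then $N\gg0$, while $v_{r_j}(h)-N$ is independent of $r_0$ for $j\ge1$. Call $f\in K[z^{\pm1}]$ \emph{negligible} if $v_{r_j}(f)>v_{r_j}(h)$ for all $j$.

Let $h^-$ be the polar part of the Laurent expansion of $h/p^4$ at $z=0$, and write
\[
h=p^4h^-+h^+ .
\]
Then $h^+$ is a polynomial in $z$, of degree at most $8$ if $X_n$ is not normal. Since $p$ and $1/p$ lie in $1+z\bC[[z]]$, we have $v_{r_j}(h^\pm)\ge v_{r_j}(h)$ for all $j$, and $h^-|_{r_0}=\Delta_0$. If $X_n$ is normal, then also $h^+|_0=\Delta_n$.

We first deform the left end. Apply Lemma \ref{lem:wr}(1) and Hensel's lemma to $h^-(\pi^{-r_0}z)$, in the variable $1/z$. We obtain $A^-$ and $B^-$, with exponents in $[-4,0]$ and $[-6,0]$, such that $(A^-,B^-)|_{r_0}=(A_0,B_0)$ and $\eta=\Delta^--h^-$ has only exponents $\le k_1$. Moreover $\eta|_{r_0}=0$. For $r\ge r_0$ it follows that
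\[
v_r(\eta)>-k_1(r-r_0)\ge v_r(h),
\]
where the second inequality comes from the term of $h$ with exponent $k_1$. So $\Delta^--h^-$ is negligible.

For the right end we claim that there are $A^+$ and $B^+$, with exponents in $[0,4]$ and $[0,6]$, such that $(A^+,B^+)|_0=(A_n,B_n)$ and $\Delta^+-p^2h^+$ is negligible. If $X_n$ is normal, this follows as for the left end. Otherwise apply Lemma \ref{lem:sen} to $p$ and $h^+$. The error $\Delta^+-p^2h^+$ is a polynomial in $z$, so it has $v_r\ge 3N/2-c$ for all $r\le0$. It is therefore negligible for $N\gg0$.

Now put
\[
A=A^-A^+,\qquad B=B^-B^+ .
\]
We have $(A^-,B^-)|_r=(1,1)$ for $r>r_0$, and $(A^+,B^+)|_r=(1,1)$ for $r<0$. Hence $(A,B)|_{r_j}=(A_j,B_j)$ for all $j$. If $X_j$ is normal, this already gives $\ini_{r_j}\Delta=\Delta_j$. If $X_j$ is not normal, then $B^-|_{r_j}=1$ and $A^+|_{r_j}=p^2|_{r_j}$. By \eqref{eq:prod}, $\Delta$ then agrees with
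\[
p^6h^-+p^2h^+=p^2h
\]
up to terms on which $v_{r_j}$ exceeds $v_{r_j}(h)$. Thus $\ini_{r_j}\Delta=\delta_j$.
\end{proof}

\section{The surfaces in $\Ws(\epsilon)$ and the map to $\Wbb$}\label{sec:main}

We now assemble the proof of Theorem \ref{thm:main}, stating the classification in the language of \cite[Theorem 6.13]{AB}. A component $Y_j$ is \textbf{main} if $k_j\le0\le k_{j+1}$, so there are one or two main components. The other components form at most two chains, which we call \textbf{tails}; these are the pseudoelliptic trees of \cite{AB}.

A normal end carries at most $12$ markings, so the curves $E_j$ lie only on non-normal components. The union $E_j\cup G_j$ is called an \textbf{intermediate $\rN_2$ fiber}, because contracting $G_j$ turns it into an $\rN_2$ fiber. Each tail is attached to a main component along the curve $G_j$ of such a fiber. For a non-normal main component, let $l$ be the number of its markings beyond the two required on each $\rN_1$ fiber.

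\begin{theorem}\label{thm:list}
The pairs parametrized by $\Ws(\epsilon)$ are exactly the pairs $(Y,\epsilon D)$ with $(Y,D)$ a broken elliptic K3 surface. They are of the following types.
\begin{enumerate}
\item[(A)] A minimal Weierstrass K3 surface with its section contracted to an $A_1$ point.
\item[(B)] An irreducible non-normal surface with four $\rN_1$ fibers. Here $l=16$.
\item[(C)] A non-normal main component with two $\rN_1$ fibers and one tail. Here $9\le l\le17$.
\item[(D)] A non-normal main component with two tails. Here $2\le l\le18$.
\item[(E)] Two rational elliptic surfaces with their sections contracted, glued along a smooth fiber.
\item[(F)] Two non-normal main components glued along an $\rN_0$ fiber, each with one tail and with $1\le l\le9$.
\item[(G)] Two non-normal components glued along an $\rN_0$ fiber, each with two $\rN_1$ fibers and with $l=8$.
\item[(H)] A main component with its tail as in \textup{(F)}, glued along an $\rN_0$ fiber to a component as in \textup{(G)}.
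\end{enumerate}
In every case $\omega_Y\cong\cO_Y$ and $H^1(Y,\cO_Y)=0$.
\end{theorem}

\begin{proof}
Every point of $\Wc(\epsilon)$ is the limit of a $K$-point of $W^\circ$, and this lifts to $V^\circ(K)$ because $K$ is algebraically closed. So the first assertion follows from Theorems \ref{thm:reduction}, \ref{thm:limit} and \ref{thm:smooth}.

Chains with $n=0$ give (A) and (B), and chains with $\alpha^3\ne\beta^2$ give (E). In any other chain a normal end has fewer than $12$ markings, so the main components are non-normal. If no $k_j$ is zero, there is one main component. We get (C) if it is an end, and (D) if it is not. If some $k_j$ is zero, there are two main components. We get (F), (G) or (H) according as neither, both or one of them is an end. The bounds on $l$ follow from $|k_j|\le9$ for $1\le j\le n$, which holds by Lemma \ref{lem:wr}(1) and (iii).

We have $\omega_Y\cong\cO_Y$ by Proposition \ref{prop:stable}, so $h^2(\cO_Y)=h^0(\cO_Y)=1$ by duality. As $Y$ is a flat limit of K3 surfaces, $\chi(\cO_Y)=2$. Hence $h^1(\cO_Y)=0$.
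\end{proof}

\begin{remark}
These values of $l$ lie in the ranges given in \cite{AB} for the number of marked $\rN_0$ fibers. By Theorem \ref{thm:smooth}, any of the $l$ markings may move onto an $\rN_1$ fiber of the same component. So the lower bounds in \cite{AB} hold only if such markings are included in the count.
\end{remark}

\begin{theorem}\label{thm:sbb}
The inclusion of $W^\circ$ extends to a morphism $\varphi:\Wc(\epsilon)\to\WG\cong\Wbb$, which acts as follows.
\begin{enumerate}
\item The locus of type \textup{(A)} maps isomorphically onto $W$.
\item The locus of type \textup{(B)} maps onto $\WG_{slc}\setminus\{\kappa\}$, by forgetting the markings $[\delta_0/p_0^2]\in\bP^{16}$.
\item The locus of type \textup{(E)} maps onto $\WG_L\setminus\{\kappa\}$, by the $j$-invariant of the double curve.
\item All other types map to the cusp $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
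Let $Z\subset\Wc(\epsilon)\times\WG$ be the closure of the diagonal copy of $W^\circ$. Every point of $Z$ is the limit of some $(A,B)\in V^\circ(K)$, which we may assume degenerates to a marked chain. By Theorem \ref{thm:limit}, the pair underlying its first coordinate is the broken surface $(Y,D)$ of the chain. We claim that $(Y,D)$ determines the second coordinate.

If $Y$ is irreducible, then $n=0$ and the second coordinate is $[A_0,B_0]$. The components of $D$ are pseudofibers, so $(Y,D)$ determines this point by Lemma \ref{lem:iso}. If $Y$ is reducible, then $(A,B)|_r=(\alpha,\beta)$ for $r_0<r<r_n$, so the second coordinate is $[\alpha s^4t^4,\beta s^6t^6]$. This point is determined by the $j$-invariant of the cubic along which adjacent components meet, and it is $\kappa$ when the cubic is nodal.

Thus $Z\to\Wc(\epsilon)$ is bijective and birational. The target is normal, so it is an isomorphism by Zariski's main theorem. This defines $\varphi$, and (2)--(4) follow from the description above and Theorem \ref{thm:smooth}. It also shows that $\varphi^{-1}(W)$ is the locus of type (A). A pair of type (A) is determined by its image in $W$, and only finitely many points of $\Wc(\epsilon)$ have a given underlying pair. So $\varphi^{-1}(W)\to W$ is finite and birational, and it is an isomorphism because $W$ is normal.
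\end{proof}

\section{One marked fiber}\label{sec:one}

Let $\Fe$ be the reduced closure, in the stack of stable pairs, of the locus of pairs $(Y_{A,B},\epsilon L)$ with $(A,B)\in V^\circ$ and $L$ a pseudofiber. Let $\Ke\subset\Fe$ be the closure of the locus where $L$ comes from a singular fiber. Here we do not need to normalize. The GIT quotient below is the one introduced in \cite[Section 8.3]{AB}. Since it is proper, no separate stable reduction argument is required.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $U\subset V\times\bP^1$ be the open set of triples $(A,B,[\ell])$ with $\mu_q+\ord_q\ell\le12$ for all $q$. Linearize the action of $\SL_2$ on triples by the vector $(A^3,B^2)\otimes\ell$. For a primitive one-parameter subgroup with attracting point $q$, the smallest weight of this vector is $2(\mu_q+\ord_q\ell)-25$, which is never zero. By the Hilbert--Mumford criterion, $U$ is both the stable and the semistable locus. Hence $[U/\Gamma]$ is a smooth proper Deligne--Mumford stack, and its coarse space is the GIT quotient.

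We claim that $(Y_{A,B},\epsilon L)$ is stable for every point of $U$. The divisor $L$ is ample, and the pair is log canonical at $o$. By Lemma \ref{lem:lct}, it remains to consider fibers with $\mu_q=12$, and these are not marked. Let $z$ be a local coordinate at such a point $q$. The fibration $X'$ with data $(A/z^4,B/z^6)$ has a smooth or nodal fiber $G$ over $q$. The substitution $(x,y)=(z^2x',z^3y')$ turns the generator $dz\wedge dx/y$ of $\omega_X$ into the generator $\frac{dz}z\wedge\frac{dx'}{y'}$ of $\omega_{X'}(G)$. So $X$ has the same discrepancies as $(X',G)$, which is slc by Lemma \ref{lem:lct}. This proves the claim.

We obtain a proper morphism from $[U/\Gamma]$ to the stack of stable pairs. It is a monomorphism by Lemma \ref{lem:iso}, and hence a closed immersion. Since $U$ is reduced and irreducible, $[U/\Gamma]\cong\Fe$. All the surfaces are of the form $Y_{A,B}$, so they have trivial dualizing sheaf and $H^1(\cO)=0$.

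Finally, $(A,B)$ is semistable for every point of $U$, so forgetting $\ell$ defines a morphism $\Fe\to\WG\cong\Wbb$. The coarse space of $\Ke$ has at most $24$ points over each point of $W^\circ$, so the restriction to $\Ke$ is generically finite.
\end{proof}

\end{document}
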